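# Wall-controlled reactive dynamics in nonhyperbolic chaotic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady yield of an autocatalytic reaction in an open chaotic flow is usually described by the law $\mathcal A_B\sim\sigma^{2-D}$, where $\sigma$ is the reaction range and $D$ is the (effective) dimension of the unstable manifold. We derive rigorously the law that replaces it when the nonhyperbolicity is due to no-slip walls. One transverse crossing between the unstable manifold and the attachment line of a wall forces $\mathcal A_B\ge c\sigma^{1/3}$. For tracers in flows that are hyperbolic away from the walls, the exponent is $\min(2-D,1/3)$, with a logarithmic correction at the *critical dimension* $5/3$. Below this dimension we obtain the exact amplitude, also for weakly inertial particles. We construct a smooth flow that satisfies all our hypotheses and violates the dimension law.

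---

An infective reaction can persist in an open flow even though almost every fluid element is washed downstream. The product survives on the chaotic saddle and spreads along its unstable manifold, whose fractal structure provides a very long interface with fresh material. This mechanism has been invoked for plankton blooms, atmospheric chemistry, and flames [1].

For the reaction $A+B\to2B$, the standard theory pictures the product as the unstable manifold fattened to a common width [2]. It has been checked against exact results for baker maps [3]. Motter, Lai, and Grebogi [4] extended it to inertial particles and nonhyperbolic flows, arriving at the steady product area

$$
\mathcal A_B\sim\left[\frac{\sigma}{e^{\mu_{\rm eff}/(2-D_{\rm eff})}-1}\right]^{2-D_{\rm eff}}. \tag{1}
$$

Here $D_{\rm eff}$ is the effective dimension at the scale of the stripes, and $\mu_{\rm eff}$ is proportional to the time lag $\tau$ between reactions. De Moura and Grebogi [5] then showed how cantori around Kolmogorov-Arnold-Moser (KAM) islands make $D_{\rm eff}$ depend on $\tau$. In all these theories the exponent is a fractal codimension.

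Islands are one source of nonhyperbolicity. The other is the no-slip condition, which is present at every obstacle. Passive filaments approach a wall only algebraically [6,7], along lines that end at parabolic points [8]. The consequences are known for diffusing scalars [7,9] and for diffusion-limited binary reactions in random flows [10]. For a self-sustained front, however, there is no exponential contraction at the wall to balance the growth of the stripes, and no reason for a common width. What is then the yield of the reaction?

In this article, we answer this question with matching upper and lower bounds. For tracers in flows that are hyperbolic away from the walls, with an unstable manifold of dimension $D$ that reaches a wall, we prove that as $\sigma\to0$

$$
\mathcal A_B\asymp
\begin{cases}
\sigma^{2-D}, & D>5/3,\\
\sigma^{1/3}\ln(1/\sigma), & D=5/3,\\
\sigma^{1/3}, & D<5/3.
\end{cases} \tag{2}
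$$

The precise hypotheses are given below. We write $X\lesssim Y$ for $X\le CY$ with $C$ independent of $\sigma$ and of the point considered, and $X\asymp Y$ if also $Y\lesssim X$. In the last regime we determine the limit of $\sigma^{-1/3}\mathcal A_B$, for tracers and for weakly inertial particles. The underlying lower bound needs neither hyperbolicity nor a constant effective dimension. Nothing is assumed about the widths of the stripes.

We consider a smooth, time-periodic particle velocity field in a planar domain whose walls are finitely many smooth closed curves. The lag $\tau$ is a multiple of the period, and $f$ is the advection map over time $\tau$. The mixing region $M$ is compact and contains a neighborhood of the walls, and orbits that leave it do not return. The unstable set $W$ consists of the points whose backward orbits eventually remain in $M$. A *steady state* is a closed set $B$ with

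$$
B=\{z\in M:\operatorname{dist}(z,f(B))\le\sigma\},\qquad B\supset W\cap M, \tag{3}
$$

and $\mathcal A_B$ is its area. One such state is the decreasing limit of the reaction started from $B=M$. Our results hold for all of them.

Let $x$ be the distance to a wall and $y$ the arclength along it. Denoting images under $f$ by bars, we have

$$
\bar x=x+a(y)x^2+O(x^3),\qquad \bar y=y+b(y)x+O(x^2). \tag{4}
$$

This form survives inertia. To first order in the Stokes number, particles in an incompressible flow $\mathbf u$ move with velocity $\mathbf v=\mathbf u+\chi D\mathbf u/Dt$ [11], where $\chi>0$ for bubbles, $\chi<0$ for aerosols, and $\chi=0$ for tracers. If $\gamma(y,t)$ is the wall shear rate, the tangential and normal components of $\mathbf u$ are $\gamma x+O(x^2)$ and $-\frac12x^2\partial_y\gamma+O(x^3)$. The term $\partial_t\mathbf u$ averages out over a period. Of the convective term, only the centripetal part contributes at the order of Eq. (4). Hence

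$$
b=\tau\langle\gamma\rangle,\qquad a=-b'/2-\chi\tau\kappa_w\langle\gamma^2\rangle, \tag{5}
$$

where brackets denote time averages and $\kappa_w$ is the wall curvature, positive for convex obstacles.

We assume that $b$ has zeros on each wall, that they are simple, and that $\nu\equiv-a/b'>0$ at each of them. For tracers $\nu=1/2$, and in general $\nu=1/2+O(\chi)$. Zeros with $b'>0$ are attachment points $P$, and those with $b'<0$ are separation points $Q$. An invariant *attachment line* ends at each $P$, and a *separation line* starts at each $Q$.

A heuristic argument shows where the exponent $1/3$ comes from. After $n$ steps along an attachment line, a filament is at a distance of order $1/n$ from the wall and $1/n^2$ from its own image. Its half-width obeys $w_{n+1}\approx(1-2/n)w_n+\sigma$, so that $w_n\approx\sigma n/3$. The stripes therefore widen while they crowd together, and the fractal pattern of generation $n$ is resolved at the relative scale $\sigma n^3$. At $n\sim\sigma^{-1/3}$ the stripes merge into a solid layer of thickness $\sigma^{1/3}$. The proofs below do not rely on this argument.

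To state the results, let $I_P$ be the open arc of wall that extends from $P$ to the neighboring separation points. Let $h$ and $g$ be the solutions on $I_P$ of

$$
bh'-ah=1,\qquad bg'-3ag=h \tag{6}
$$

that are bounded at $P$. Both are smooth and positive. Indeed, if $\dot y_t=-b(y_t)$, $y_0=y$, and $e_t=\exp\int_0^ta(y_s)\,ds$, then $h=\int_0^\infty e_t\,dt$ and $g=\int_0^\infty h(y_t)e_t^3\,dt$, and these integrals converge with their derivatives. For tracers,

$$
g(y)=|b(y)|^{-3/2}\left|\int_P^y|y-y'|\,|b(y')|^{-1/2}\,dy'\right|.
$$

The attachment line carries a natural clock $\theta$ with $\theta\circ f=\theta+1$, defined up to a constant by Eq. (12) below. We say that $P$ is *fed* if, near the arc $|\theta|\le4$ of this line, there is a $C^1$ function $\varphi$ that equals $\theta$ on the line and satisfies $\{\varphi\in E\}\subset W$. Here $E\subset\mathbb R$ is a nonempty closed set of period one, which records the arrival times of the filaments. A single transverse crossing by an arc of $W$ suffices, with $E$ a translate of $\mathbb Z$. Since $W$ is invariant, the arc $|\theta|\le4$ can be moved as close to the wall as we wish.

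Let $\ell_j$ be the lengths of the gaps of $E$ in one period. The fraction of a period within distance $\varepsilon$ of $E$ is given by the familiar formula for fractal strings [12],

$$
V_P(\varepsilon)=|E\cap[0,1)|+\sum_j\min(\ell_j,2\varepsilon). \tag{7}
$$

It is concave and nondecreasing, and equals one for $\varepsilon\ge1/2$. In particular, it is subadditive and $V_P(K\varepsilon)\le KV_P(\varepsilon)$ for $K\ge1$. Our first result is the following.

**(A)** *If $P$ is fed, then for small $\sigma$*

$$
\mathcal A_B\gtrsim\int_0^1V_P(\sigma/x^3)\,dx\ge\sigma^{1/3}. \tag{8}
$$

*Moreover, $\liminf_{\sigma\to0}\sigma^{-1/3}\mathcal A_B\ge\sum_PC_P$, where the sum is over fed points and*

$$
C_P=\frac13\int_0^\infty\frac{V_P(\varepsilon)}{\varepsilon^{4/3}}\,d\varepsilon\int_{I_P}g^{1/3}dy
=3\sum_j\left(\frac{\ell_j}{2}\right)^{2/3}\int_{I_P}g^{1/3}dy. \tag{9}
$$

*The second form holds when $E$ has zero length. Both bounds hold already for the part of $B$ in any fixed collar of the walls.*

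For the converse we need the flow to be hyperbolic away from the walls, in the following weak sense.

- **(H1)** At least one attachment point is fed. Near the arc $|\theta|\le4$ of each attachment line, $W$ either equals $\{\varphi\in E\}$ or is absent.
- **(H2)** There is a collar of the walls with this property: each $z\in W\cap M$ whose backward orbit does not tend to a wall has a preimage $f^{-k}z$ outside the collar, near which $\operatorname{dist}(f^kz',W)\le\frac12\operatorname{dist}(z',W)$.
- **(H3)** Outside any fixed collar, the points of $M$ within $\varepsilon$ of $W$ have area $O(\varepsilon^{2-D})$.

Orbits may return to the walls arbitrarily often. Note that (H1) and (H3) imply $V_P(\varepsilon)\lesssim\varepsilon^{2-D}$.

**(B)** *Assume (H1)–(H3) and $\nu_Q<1$ at every separation point, and put $\beta=\min_Q\{1,1/(2\nu_Q)\}$. Then*

$$
\mathcal A_B\lesssim\sigma^{\beta(2-D)}+\sum_P\int_0^1V_P(\sigma/x^3)\,dx. \tag{10}
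$$

*If $\beta(2-D)>1/3$, then $\sigma^{-1/3}\mathcal A_B\to\sum_PC_P$, which is finite and positive.*

For tracers $\beta=1$, and Eq. (2) follows from Eqs. (8) and (10) whenever $V_P(\varepsilon)\asymp\varepsilon^{2-D}$ for some $P$. For inertial particles $\beta=1-O(|\chi|)$, so the exact law applies for $D<5/3$ and small $\chi$.

We now prove (A) and (B), starting with the reaction-free motion near the wall. We use a special case of the main theorem of Ref. [13]: a $C^\infty$ planar map $(x,y)\mapsto(x-a_0x^2,\,y+b_0xy)+\text{cubic terms}$, with $a_0,b_0>0$, has an invariant curve that is tangent to the positive $x$ axis and $C^\infty$ up to the origin. At $P$, Eq. (4) takes this form after a linear change $y\to y+cx$. At $Q$ the same is true of $f^{-1}$. This gives the attachment and separation lines.

Subtracting from $y$ a smooth function that vanishes on the wall, we turn these curves into lines $y=\text{const}$. This leaves $a$ and $b$ unchanged. Since $\bar y-y$ now vanishes at the zeros of $b$,

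$$
\bar x=x+ax^2+x^3r_1,\qquad \bar y=y+bx(1+xr_2), \tag{11}
$$

with smooth $r_1$ and $r_2$. On an attachment line we define the clock through the iterates $x_k$ of $x$:

$$
\theta'(x)=\lim_{k\to\infty}\frac{dx_k/dx}{a(P)x_k^2}=\frac{1+O(x)}{a(P)x^2}. \tag{12}
$$

The limit exists because successive terms have ratio $1+O(x_k^2)$ and $\sum x_k^2=O(x)$. By construction $\theta(\bar x)-\theta(x)$ is constant, and letting $x\to0$ shows that it equals one.

Fix a small $\eta$, and then a much smaller collar width $\delta$. We call the parts of the collar within $\eta$ of a zero of $b$ the $P$-boxes and $Q$-boxes. In each box we measure $y$ from the zero. With $\omega=x+|y|$,

$$
\bar x/x=1+a(0)x+O(x\omega),\qquad \bar y/y=1+b'(0)x+O(x\omega).
$$

The increments of $x$ and $|y|$ have fixed signs and sizes $\asymp x^2$ and $\asymp x|y|$. Thus $\sum x\omega$ is bounded along an orbit in a box, and $x|y|^\nu$ changes only by a bounded factor. Between the boxes, $y$ moves from $P$ toward $Q$ at speed $\asymp x$. There $\sum x$ is bounded, and $x$ changes by a bounded factor.

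In each $P$-box we place a *window* $U=\{|\theta(x)|\le4,\ |y|\le\rho\}$, with $\rho$ small. Let $U_k$ be the set of end points of $k$-step orbits that start in $U$ and stay in $x\le2\delta$. Define the *depth* of a point as $m=x|y|^\nu$ in the $Q$-boxes and $m=x$ elsewhere. In a $P$-box, $1/x$ grows by an amount $\asymp1$ per step, and the rest of the passage takes $O(1/m)$ steps. Hence

$$
m\asymp1/(k+1)\quad\text{on }U_k. \tag{13}
$$

An orbit that starts in $U$ at offset $y_0$ leaves the $P$-box at depth $\asymp|y_0|^{\nu_P}$. Consequently, orbits ending in $U_k$ start arbitrarily close to the attachment line when $k$ is large.

For a fed point $P$, put $\varphi_k=\varphi\circ f^{-k}$ on $U_k$. We call a point of the collar *deep* if $0<m\le m_0$, with $m_0$ small. The backward orbit of a deep point over $I_P$ crosses the window close to the attachment line. Such a point therefore lies in some $U_n$ with $|\varphi_n|\le1$ and $n\asymp1/m$. The points with $m=0$ form the walls and the separation lines, and belong to $W$.

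The central estimate concerns the gradient of $\varphi_k$. For every compact arc $J\subset I_P$, we claim that as $k\to\infty$

$$
x^2\partial_x\varphi_k=-h(y)+o(1),\qquad x\,\partial_y\varphi_k=h'(y)+o(1), \tag{14}
$$

uniformly for $y\in J$, and that in the $Q$-boxes

$$
|\partial_x\varphi_k|\lesssim k^2,\qquad |\partial_y\varphi_k|\asymp k/|y|. \tag{15}
$$

To see this, follow $w_1=x^2\partial_x\varphi_k$ and $w_2=x\,\partial_y\varphi_k$ along an orbit. The chain rule applied to Eq. (11) gives

$$
\begin{aligned}
\bar w_1&=[1+O(x^2)]\,w_1-bx[1+O(x)]\,w_2,\\
\bar w_2&=[1+(a-b')x+O(x^2)]\,w_2-[a'x+O(x^2)]\,w_1.
\end{aligned} \tag{16}
$$

Set $p=aw_1+bw_2$ and $q=h'w_1+hw_2$. By Eq. (6), this transformation has determinant $-1$, and $bh''-a'h=(a-b')h'$. Substitution yields, over $J$,

$$
\bar p=p+O(x^2)(|p|+|q|),\qquad \bar q=[1+(a-b')x]\,q+O(x^2)(|p|+|q|). \tag{17}
$$

Here $x_j\asymp1/j$, so $\sum_{j\ge L}x_j^2=O(1/L)$. Partial products of the factors $1+(a-b')x_j$ are bounded, because $a-b'<0$ in the $P$-box and $\sum x_j$ is bounded outside it. By Gronwall's inequality, $p$ and $q$ are bounded.

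Now fix $L$ and let $k\to\infty$. The number of steps in the $P$-box diverges, so the product from $L$ to $k$ tends to zero. Thus $q_k=o(1)+O(1/L)$ and $p_k=p_L+O(1/L)$. The starting point tends to the attachment line, on which $p_L=a(P)x_L^2\theta'(x_L)=1+O(1/L)$. Since $L$ is arbitrary, $(p_k,q_k)\to(1,0)$, which is Eq. (14).

When the orbit enters a $Q$-box, $k$ is large because $\rho$ is small. There Eq. (6) gives $h/|h'|<|b|/a=[1+O(\eta)]|y|/\nu$. The gradient therefore enters the cone $|w_1|\le(2/\nu)|yw_2|$. Inside this cone, Eq. (16) multiplies $|yw_2|$ by $1+a(0)x+O(x\omega)$, whereas

$$
|\bar w_1|\le(2/\nu)|yw_2|\,[1+a(0)x/2+O(x\omega)].
$$

The cone is thus invariant, and $|yw_2|/x$ changes only by a bounded factor. Its value on entry is $\asymp k$. This gives $|\partial_y\varphi_k|\asymp k/|y|$ and $|\partial_x\varphi_k|\lesssim k/x\lesssim k^2$, which is Eq. (15).

We next turn on the reaction. A *backward chain* from $z$ is a sequence $z_n=z$, $z_{k-1}=f^{-1}(z_k+\xi_k)$, with kicks $|\xi_k|\le\sigma$. By Eq. (3), each point of $B$ has an infinite backward chain in $B$. Conversely, if a chain in $M$ ends at $z_0\in B$, then $z\in B$. Limits of chains as $\sigma\to0$ are true orbits, so the largest distance from a point of $B$ to $W$ tends to zero.

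Let $z=(x,y)\in U_n$ be deep, with $|\varphi_n(z)|\le1$. Put $\Gamma=m^{-3}$ outside the $Q$-boxes and $\Gamma=m^{-3}+1/(mx|y|)$ inside them. If $\nu_Q<1$ and $\sigma\Gamma$ is below a small constant, then every $n$-step backward chain from $z$ ends in $U$, and

$$
|\varphi(z_0)-\varphi_n(z)|\lesssim\sigma\Gamma. \tag{18}
$$

If instead $y\in J$ and $\sigma g(y)/x^3\le1$, with no condition on $\nu_Q$, then for small $x$ the chain again ends in $U$, and as $x\to0$

$$
\varphi(z_0)-\varphi_n(z)=-\sum_{k=1}^n\frac{h(y_k)}{x_k^2}\,\xi_k^\perp+o(\sigma n^3),\qquad
\sum_{k=1}^n\frac{h(y_k)}{x_k^2}=[1+o(1)]\frac{g(y)}{x^3}. \tag{19}
$$

Here $\xi_k^\perp$ is the component of the kick normal to the wall.

To prove these estimates, switch on the kicks one at a time, from $k=n$ down to $k=1$, growing each continuously from zero. At stage $k$ the moving point is $z_k+t\xi_k$ with $0\le t\le1$. Its value of $\varphi_k$ at $t=1$ is $\varphi_{k-1}(z_{k-1})$.

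Suppose first that the moving point has always remained in the corresponding set $U_k$. Then $x_k\gtrsim1/n$ and $\sigma\lesssim n^{-3}\ll x_k^2$. Going backward, the chain visits the $Q$-box in at most one initial stretch, during which $x_k$ decreases by $\asymp x_k^2$ per step. Equations (14) and (15) bound the total change of $\varphi$ by a constant times $\sigma(n^3+n\sum1/|y_k|)$, where the sum is over that stretch. By Eq. (13), $1/|y_k|\lesssim(nx_k)^{1/\nu}$. For $\nu<1$ we have $\sum x_k^{1/\nu}\lesssim x^{1/\nu-1}$. Hence $n\sum1/|y_k|\lesssim n/(x|y|)$, which gives Eq. (18).

If $y\in J$, the chain stays over a slightly larger compact arc, since it drifts toward $P$ and $n\sigma\to0$. The first part of Eq. (19) then follows from Eq. (14). For the second part, Eqs. (6) and (11) show that one application of $f$ increases $G=g(y)/x^3$ by $h/x^2+O(1/x)$. A kick changes $G$ by $O(\sigma n^4)$. The sum therefore telescopes to $G(z)+O(n^2)$.

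It remains to check that the moving point cannot leave $U_k$. Its true backward orbit would have to reach $x=2\delta$, or to start at $|\theta|=4$ or at $|y|=\rho$.

- The first is impossible because $x\le\delta$ before the $Q$-box, and inside it $x$ increases up to the moving point, where $x\le\delta+\sigma$.
- The second is impossible because the estimates just obtained keep $|\varphi|\le3$, and $\varphi$ is close to $\theta$ on $U$.
- For the third, the starting point has $|y|<\rho/2$ at all stages beyond some fixed $k_1$, and the last $k_1$ kicks move it by only $O(\sigma)$.

This proves Eqs. (18) and (19).

The same continuation argument applies when a deep point is moved along a coordinate line. Over $J$, moving it in $x$ changes $\varphi_n$ by one unit over a length $[1+o(1)]x^2/h$, at an asymptotically constant rate. In a $Q$-box, moving it in $y$ does so over a length $\asymp m|y|$, at a rate that is constant up to a bounded factor. We call these *unit segments*. The coordinate lines can be tiled by them, with $n$ chosen anew for each segment. Since $E$ has period one, the fraction of a unit segment on which $\operatorname{dist}(\varphi_n,E)\le\varepsilon$ is $[1+o(1)]V_P(\varepsilon)$ in the first case and $\lesssim V_P(\varepsilon)$ in the second.

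Result (A) now follows. Take $z$ with $y\in J$ and $x$ small, and let $\sigma'=\min(\sigma,x^3/g)$. Use purely normal kicks $\xi_k^\perp=t\sigma'$, with $-1\le t\le1$. By Eq. (19) and continuity in $t$, the value $\varphi(z_0)$ sweeps an interval about $\varphi_n(z)$ of half-length at least $[1-o(1)]\sigma'g/x^3$. If this interval meets $E$, then $z_0\in W\cap M$ for some $t$, and so $z\in B$. Summing over unit segments gives

$$
\mathcal A_B\ge[1-o(1)]\int_J\int_0^{x_1}V_P\!\left(\frac{\sigma g(y)}{x^3}\right)dx\,dy, \tag{20}
$$

where $o(1)\to0$ as $x_1\to0$, uniformly in $\sigma$. Fixing $x_1$ and rescaling $x$ gives Eq. (8). For the amplitude, substitute $\varepsilon=\sigma g/x^3$. Then let $\sigma\to0$, $x_1\to0$, and $J\uparrow I_P$, in this order. Different attachment points contribute disjoint regions. The second form of Eq. (9) follows from $\frac13\int_0^\infty\min(\ell,2\varepsilon)\,\varepsilon^{-4/3}d\varepsilon=3(\ell/2)^{2/3}$.

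For (B), we first dispose of attachment points near whose windows $W$ is absent, such as the front of a cylinder. For small $\sigma$ these windows contain no product. We claim that, for a large constant $K$, each deep point of $B$ over such an arc $I_P$ satisfies

$$
m\le K\sqrt\sigma,\qquad\text{or lies in a $Q$-box with }x|y|\le K\sigma. \tag{21}
$$

Otherwise, follow its chain backward. As long as $x$ is at least of the order of the initial depth $m$, and $x|y|$ has not decreased in the $Q$-box, the kicks are an $O(1/K)$ fraction of the drift there. Thus $x$ decreases by $\asymp x^2$ per step, and $x|y|$ grows by a factor of at least $1+cx$, because $\nu<1$. The accumulated relative effects of the kicks are

$$
\sum\sigma/x\lesssim\sigma/m^2\le K^{-2},\qquad \sum\sigma/|y|\lesssim K^{-1}.
$$

Hence $x|y|^\nu$ is still conserved up to a bounded factor independent of $K$, and both conditions persist.

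The chain therefore arrives in the $P$-box with $x\asymp m$. There $x$ increases by $\asymp x^2$ per step, and $|y|$ contracts by a factor $1-cx$, apart from the kicks. After $O(1/m)$ steps the chain reaches the level of the window with $|y|\lesssim m^{c'}+\sigma/m$, for some $c'>0$. This is less than $\rho$, which is a contradiction. The set (21) has area $O(\sqrt\sigma)$, and at a fixed distance from the wall it lies within $O(\sigma^\beta)$ of the separation line.

Next we bound the widths of the stripes away from the walls. Take $m_0$ so small that the windows, and the complement of the collar in (H2), lie in $x>m_0$. Define

$$
R=\sigma^{-\beta}\max\{\operatorname{dist}(z,W):z\in B,\ x\ge m_0\}.
$$

For deep points of $B$ over a fed arc, Eq. (18) and (H1) give

$$
\operatorname{dist}(\varphi_n(z),E)\lesssim\min\{1,\ \sigma\Gamma+R\sigma^\beta\}. \tag{22}
$$

This is trivially true when $\sigma\Gamma$ is not small.

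We claim that $R$ is bounded. If not, take a sequence $\sigma\to0$ with $R\to\infty$, along which the maximizing points converge to some $z\in W\cap M$. Any fixed number of steps of their backward chains converge to the backward orbit of $z$. If this orbit does not tend to a wall, (H2) gives $R\sigma^\beta\le\frac12R\sigma^\beta+O(\sigma)$, which is impossible.

Otherwise, after a fixed number of steps the chains reach points $\zeta$ that converge to a point of a separation line inside a $Q$-box. For these points $x\asymp1$, $m\to0$, and $|y|\asymp m^{1/\nu}$. On a fed side of the line, Eq. (22) and a move along a unit segment give

$$
\operatorname{dist}(\zeta,W)\lesssim m|y|\min\{1,\sigma\Gamma+R\sigma^\beta\}
\lesssim\sigma+m^{1+1/\nu}\min\{1,\sigma m^{-3}\}+o(R\sigma^\beta).
$$

The middle term is at most $\sigma$ for $\nu\le1/2$, and at most $\sigma^{(1+1/\nu)/3}\le\sigma^\beta$ for $\nu>1/2$. On an unfed side, Eq. (21) gives $\operatorname{dist}(\zeta,W)\lesssim\sigma^\beta$. In both cases $\operatorname{dist}(\zeta,W)=o(R\sigma^\beta)$. Because $f$ is Lipschitz and $W$ is invariant, the same then holds for the maximizing points, which is again impossible. Thus $R$ is bounded.

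The area can now be added up. By (H3), the part of $B$ with $x\ge m_0$ contributes $O(\sigma^{\beta(2-D)})$. By Eq. (22), the product fills a fraction $\lesssim V_P(\sigma\Gamma)+V_P(\sigma^\beta)$ of each unit segment, and the second term again contributes $O(\sigma^{\beta(2-D)})$. Outside the $Q$-boxes, the first term contributes $\lesssim\int_0^1V_P(\sigma/x^3)\,dx$. Inside them, $\Gamma=m^{-3}(1+x|y|^{2\nu-1})$ and $dx=|y|^{-\nu}dm$, so it contributes

$$
\lesssim\int_{-\eta}^{\eta}\left(|y|^{-\nu}+|y|^{\nu-1}\right)dy\int_0^1V_P(\sigma/m^3)\,dm. \tag{23}
$$

The $y$ integral converges because $0<\nu<1$. This proves Eq. (10).

Finally, suppose that $\beta(2-D)>1/3$, and put $s=m\sigma^{-1/3}$. The function $V_P(s^{-3})$ is then integrable on $(0,\infty)$. By the bounds just obtained, the deep points with $s<\epsilon$, with $s>1/\epsilon$, or within $\epsilon$ of a separation point contribute at most $[c(\epsilon)+o(1)]\sigma^{1/3}$, where $c(\epsilon)\to0$ as $\epsilon\to0$.

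In the remaining region, $x\asymp\sigma^{1/3}$ and $y$ lies in a compact arc. Where $\sigma g/x^3\le1$, each point of $B$ has a chain that ends within $o(1)$ of $W$. Equation (19) then gives $\operatorname{dist}(\varphi_n,E)\le\sigma g/x^3+o(1)$. The product thus fills at most a fraction $V_P(\sigma g/x^3)+o(1)$ of each unit segment, and this bound is trivial where $\sigma g/x^3>1$. Integrating as in Eq. (20) and letting $\epsilon\to0$ gives $\limsup\sigma^{-1/3}\mathcal A_B\le\sum_PC_P$. The limit is finite by Eq. (10). This completes the proof of (B).

To show that the new regime occurs, we construct a smooth incompressible flow that satisfies all the hypotheses. Start from the area-preserving map

$$
(X,Y)\mapsto(Y,\ F(Y)-X), \tag{24}
$$

where $F$ is smooth, even, and convex, with $F(Y)=5(|Y|-1)$ for $|Y|\ge1/4$. This map is the time-one map of a steady strain about $O=(5/3,5/3)$, followed by a shear that vanishes for $X\ge1/4$. Running these two motions alternately, with smooth switching, gives a time-periodic flow. Once $|Y|>\max(|X|,5/3)$, the value of $|Y|$ increases at every step, so a large square serves as $M$.

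Bounded orbits obey $X_{k+1}+X_{k-1}=F(X_k)$, which forces $1/3\le|X_k|\le5/3$. Conversely, each sequence of signs gives one such orbit, as the fixed point of the contraction $X_k\mapsto\pm[1+(X_{k+1}+X_{k-1})/5]$. On these orbits the cone $|dX|\le|dY|/4$ is invariant and is expanded by more than $4$, and the symmetric statement holds for the inverse map. They thus form a hyperbolic horseshoe. A bounded piece of its unstable manifold is covered by $O(2^k)$ strips of width $O(4^{-k})$, so its $\varepsilon$-neighborhood has area $O(\varepsilon^{1/2})$.

Choose a streamline of the strain that passes close to $O$ and leaves through the wedge $Y>X>5/3$, on the side where the horseshoe accumulates. Near the stable manifold of $O$, this streamline crosses the local unstable leaves transversally. For a smooth surface horseshoe these leaves belong to a $C^1$ foliation [14], which supplies the function $\varphi$.

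Farther downstream on this streamline, take area-preserving coordinates $\mathbf r=(r_1,r_2)$ in which the stream function is $r_2$, and replace it by $r_2\lambda(|\mathbf r|)$. Here $\lambda$ is smooth and nondecreasing, has a double zero at a small radius $r_0$, and equals one beyond $2r_0$. The curve $|\mathbf r|=r_0$ is then a no-slip wall, with one attachment point on the chosen streamline and one separation point. There is no recirculation, and everything that passes the obstacle escapes.

Hypothesis (H1) holds by construction. Hypothesis (H2) holds because the distance to $W$ contracts uniformly near the horseshoe. For (H3) with $D=3/2$, only the vicinity of the separation line remains to be checked. There, at a fixed distance from the wall, $\Gamma\asymp|y|^{-3/2}$. Equation (18) with a single kick shows that the points within $\varepsilon$ of $W$ have area

$$
\lesssim\int V_P(\varepsilon|y|^{-3/2})\,dy\lesssim\varepsilon^{1/2}\int|y|^{-3/4}dy\lesssim\varepsilon^{1/2}.
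$$

Thus $\mathcal A_B\simeq C_P\sigma^{1/3}$ in this flow, whereas the dimension law predicts $O(\sigma^{1/2})$.

Our results differ from Eq. (1) in three respects. First, the integral in Eq. (8) equals $\frac13\sigma^{1/3}\int_\sigma^\infty V_P(\varepsilon)\,\varepsilon^{-4/3}d\varepsilon$, so the yield samples the fractal on all scales. In terms of $D_{\rm eff}=2-d\ln V_P/d\ln\varepsilon$, the weight per logarithmic interval grows toward small scales only where $D_{\rm eff}>5/3$.

Second, including the wall layer in the box counting does not restore Eq. (1). When $\beta(2-D)>1/3$, the part of $M$ within $\sigma$ of $W\cap M$ has area $o(\sigma^{1/3})$. Indeed, this set lies in $B$, so only the region $x\asymp\sigma^{1/3}$ over compact arcs matters. There a displacement $\sigma$ changes $\varphi_n$ by $O(\sigma n^2)\to0$, and $V_P(0)=0$.

Third, the dependence on the time lag is algebraic. Multiplying $\tau$ by an integer $N$ divides $g$ by $N^2$ and replaces each gap $\ell_j$ by $N$ gaps of length $\ell_j/N$. By Eq. (9), the limiting yield is proportional to $(\sigma/\tau)^{1/3}$ and depends on the reaction only through its front speed.

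For the model of the cylinder wake, the reported dimension is $1.61$ [2], just below the critical value. We have not verified (H1)–(H3) for that model. If they hold, its asymptotic exponent is $1/3$ rather than $0.39$. The two terms differ only by a factor of about $\sigma^{0.06}$, so they would be hard to separate at the resolutions used in Ref. [2].

To summarize, a no-slip wall reached by the unstable manifold limits the reaction exponent to at most $1/3$, whatever happens in the rest of the flow. For tracers in flows that are otherwise hyperbolic, the dimension law is valid above $D=5/3$ and fails below it. There the yield is determined exactly by the wall flow and by the gaps between the arriving filaments. Weak inertia, treated here through the first-order particle velocity, changes the amplitude but not the exponent. In flows with KAM islands only the lower bound (A) is established, and the sharp law for that case remains open.

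---

[1] T. Tél, A. de Moura, C. Grebogi, and G. Károlyi, Phys. Rep. **413**, 91 (2005).

[2] Z. Toroczkai, G. Károlyi, Á. Péntek, T. Tél, and C. Grebogi, Phys. Rev. Lett. **80**, 500 (1998); G. Károlyi, Á. Péntek, Z. Toroczkai, T. Tél, and C. Grebogi, Phys. Rev. E **59**, 5468 (1999).

[3] Z. Toroczkai *et al.*, "Autocatalytic reactions in systems with hyperbolic mixing: Exact results for the active baker map," arXiv:nlin/0101040.

[4] A. E. Motter, Y.-C. Lai, and C. Grebogi, Phys. Rev. E **68**, 056307 (2003).

[5] A. P. S. de Moura and C. Grebogi, Phys. Rev. E **70**, 036216 (2004).

[6] C. Jung, T. Tél, and E. Ziemniak, Chaos **3**, 555 (1993).

[7] E. Gouillart, N. Kuncio, O. Dauchot, B. Dubrulle, S. Roux, and J.-L. Thiffeault, Phys. Rev. Lett. **99**, 114501 (2007). The $1/n$ approach and $1/n^2$ spacing of passive filaments appear there.

[8] G. Haller, J. Fluid Mech. **512**, 257 (2004).

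[9] G. Linga, T. Le Borgne, and J. Heyman, "Scalar mixing by stagnation points on solid surfaces," arXiv:2610.00790.

[10] M. Chertkov and V. Lebedev, Phys. Rev. Lett. **90**, 134501 (2003).

[11] M. R. Maxey, J. Fluid Mech. **174**, 441 (1987).

[12] M. L. Lapidus and C. Pomerance, Proc. London Math. Soc. **66**, 41 (1993).

[13] I. Baldomá, E. Fontich, R. de la Llave, and P. Martín, Discrete Contin. Dyn. Syst. **17**, 835 (2007).

[14] J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, Cambridge, 1993), Appendix 1.
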